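\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\dvol}{d\mathrm{vol}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title{The local index theorem for noncommutative conformal factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local index theorem, Chern-Gauss-Bonnet theorem, noncommutative tori, Connes-Landi deformation, heat kernel expansion}

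\begin{abstract}
We decide whether the McKean-Singer cancellation survives a conformal change of metric by a noncommuting Weyl factor $e^h$, on noncommutative tori and on Connes-Landi manifolds of every even dimension $n$. For the spin Dirac operator coupled to any unitary connection it does. The limit of the heat supertrace density is the $\hat A$-form times a modular deformation of the Chern character, which we obtain in closed form. For the de Rham complex in dimension $n\ge4$ it survives if and only if $h$ commutes with $dh$. Otherwise the supertrace localized at $h$ diverges like $t^{1-n/2}$, with an explicit positive coefficient. As a result, the local Chern-Gauss-Bonnet theorem fails for an open and dense set of Weyl factors as soon as the algebra is noncommutative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The problem studied in this paper is whether a curved noncommutative space has characteristic forms that can be read off from its heat kernel. For an ordinary manifold this is the content of the local index theorem. It was conjectured for the Euler form by McKean and Singer \cite{MS}, proved by Patodi \cite{Pa}, and extended to the other classical complexes by Gilkey and by Atiyah, Bott and Patodi \cite{ABP,Gi}. A direct proof for Dirac operators is due to Getzler \cite{Ge}.

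Let us recall the statement. If $D$ is an odd self-adjoint elliptic operator of order one on a closed manifold of even dimension $n$, then
\begin{align}\label{eq:intro-exp}
\Str(fe^{-tD^2})\sim_{t\searrow0}\sum_{j\ge0}t^{j-n/2}\int f\,e_j .
\end{align}
For $f=1$ the left hand side is the index, so the densities $e_j$ with $j<n/2$ have integral zero. The local index theorem says that, for the classical operators, these densities are zero, and it identifies $e_{n/2}$.

Curved noncommutative spaces are produced from noncommutative tori, or more generally from the deformations $M_\theta$ of Connes and Landi \cite{CL}, by a conformal change of metric whose Weyl factor $e^h$ lies in the noncommutative algebra \cite{CM08,CT}. The index does not depend on $h$ \cite{CM08,FG,PW}. Local formulas for it have been found in dimension two, by Connes and Moscovici \cite{CM14}, Lesch and Moscovici \cite{LM}, and Fathizadeh, Luef and Tao \cite{FLT}. In that dimension only the volume term has to cancel. In higher dimensions the second heat coefficient has been computed on four tori \cite{FK} and on Connes-Landi manifolds \cite{Li1,Li2}, but the index density sits at order $n$, and the formulas at order four are already very long \cite{CF}. Fathizadeh and Gabriel \cite[Section 5]{FG} constructed the conformally perturbed de Rham complex in all dimensions and pointed out that a complete Chern-Gauss-Bonnet theorem requires a local geometric formula for its index. To our knowledge, it was not known for any of these curved geometries in dimension $n\ge4$ whether the singular terms in \eqref{eq:intro-exp} cancel.

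We answer this question in all even dimensions. The answer depends on the complex, see Table \ref{tab:summary}.

\begin{table}[!htbp]
\centering
\begin{tabular}{|l|l|l|}\hline
Complex & Riemannian metric & Noncommutative Weyl factor $e^h$\\ \hline
Twisted spin & converges to $\hat A(R)\wedge e^{-F}$ & converges to $\hat A(R)\wedge\Ch_h$\\ \hline
Signature & converges to the $L$-form & converges\\ \hline
de Rham, $n\ge4$ & converges to the Euler form & converges if and only if $[h,dh]=0$\\ \hline
\end{tabular}
\medskip
\caption{The heat supertrace density as $t\searrow0$, up to normalization.}
\label{tab:summary}
\end{table}

Let $D$ be the spin Dirac operator coupled to a connection $\nabla$ with curvature $F$. Put $\Phi=e^h$ and $D_h=e^{-h/2}De^{-h/2}$. Our first main result (Theorem \ref{thm:dirac}) is
\begin{align}\label{eq:intro-dirac}
\lim_{t\searrow0}\Str(fe^{-tD_h^2})=(2\pi i)^{-n/2}\int_M\tr\big(f\,\hat A(R)\wedge\Ch_h\big),
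\end{align}
where
\begin{align}\label{eq:Ch}
\begin{split}
\Ch_h&=\Phi^{1/2}\left(\int_0^\infty\!\!\int_0^1e^{-\sigma\cF_+(s)}\,\Phi\,e^{-(1-\sigma)\cF_-(s)}\,d\sigma\,2s\,ds\right)\Phi^{1/2},\\
\cF_\pm(s)&=s^2\Phi^2\mp is\nabla\Phi+F .
\end{split}
\end{align}
A heat coefficient of order $n$ involves up to $n$ derivatives of $h$. Only the first derivative survives in \eqref{eq:Ch}. When $h$ is a scalar function, $\Ch_h=e^{-F}$.

Let $\Delta_h$ be the Hodge Laplacian of the perturbed metric, with forms graded by parity. Our second main result (Theorems \ref{thm:coefficient} and \ref{thm:GB}) starts from the formula
\begin{align}\label{eq:intro-GB}
\lim_{t\searrow0}t^{n/2-1}\Str(he^{-t\Delta_h})=\frac{2}{(n-2)(4\pi)^{n/2}}\int_M\big\langle(2\sinh\ad_h)^{n-2}(dh),\,de^{(n-2)h}\big\rangle
\end{align}
for $n\ge4$. The right hand side is positive unless $h$ commutes with $dh$. When they do commute, we show that all the singular terms cancel and the limit is the classical Euler form.

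The proof of \eqref{eq:intro-dirac} moves the Weyl factor out of the leading symbol. The resolvent of $D_h$ is expressed through $(D-i\mu\Phi)^{-1}$, in which $\Phi$ is a large mass term. We treat this operator with Getzler's rescaling, together with the commutator trick that Bismut and Freed \cite{BF} and Bismut and Cheeger \cite{BC} used for eta invariants. Fermions with matrix valued masses are familiar in physics. Salcedo \cite{Sa} computed the related parity odd effective action in flat space of dimension two and four, and the link with superconnections is discussed in \cite{KS}. For \eqref{eq:intro-GB} we use the rearrangement lemma \cite{CT,CM14,Le} to reduce the coefficient to one universal function of two variables, and we find that function from an example with $2\times2$ matrices. It is known that changing the connection on the exterior bundle can destroy the cancellation \cite{BGKS}. Here the complex is the de Rham complex itself, and only the metric changes.

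The paper is organized as follows. Section \ref{sec:notation} fixes notations and converts deformed operators into operators with $C^*$-algebra valued coefficients. The main results are stated in Sections \ref{sec:dirac} and \ref{sec:GB}. Section \ref{sec:calculus} contains the heat calculus, and the two computations are carried out in Section \ref{sec:computation}. An algebraic lemma is proved in Appendix \ref{app:jets}.

\section{Notations for deformed manifolds}\label{sec:notation}

\subsection{Deformation along a torus action}
Let $(M,g)$ be a closed Riemannian manifold of even dimension $n$, on which a torus $\T$ acts by isometries. When spinors are used, $M$ is assumed to be spin, and $\T$ is replaced by a finite cover that acts on the spinor bundle $S$. Let $\theta$ be a real skew form on the weight lattice and $\chi(r,l)=e^{i\pi\theta(r,l)}$. A function, a form or a differential operator $P$ is the sum of its isotypical components $P_r$, which decay rapidly in $r$. The deformed product and the deformed operators are
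\begin{align*}
a\times_\theta b=\sum_{r,l}\chi(r,l)\,a_rb_l,\qquad \pi^\theta(P)=\sum_{r,l}\chi(r,l)\,P_r\Pi_l ,
\end{align*}
where $\Pi_l$ is the projection onto sections of weight $l$. The algebra $C^\infty(M_\theta)$ is $C^\infty(M)$ with the product $\times_\theta$. Noncommutative tori are the case $M=\T$. We omit $\times_\theta$ and $\pi^\theta$ when no confusion is possible.

\subsection{Operator valued coefficients}\label{subsec:transfer}
Let $\cB=C(\T_\theta)$ be generated by unitaries with $U_rU_l=\chi(r,l)U_{r+l}$, and let $\tau$ be its canonical faithful trace. Put $\tilde P=\sum_rP_r\otimes U_r$. As in \cite{CDV}, the map $a\mapsto\tilde a$ identifies the deformed algebra of forms with the algebra of smooth equivariant $\cB$-valued forms. It commutes with $d$, and $\int\tau(\tilde a)=\int a$.

Let $V$ be an equivariant Hermitian bundle. The unitary $W=\sum_l\Pi_l\otimes U_l$ on $L^2(M,V)\otimes L^2(\cB,\tau)$ preserves the Sobolev spaces. Since $\chi(r,l)U_{r+l}U_l^*=U_r$, we have
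\begin{align*}
W(\pi^\theta(P)\otimes1)W^*=\tilde P .
\end{align*}

\begin{lem}\label{lem:transfer}
Let $X$ be an operator on $L^2(M,V)$ which is bounded and positive, or of trace class. If $W(X\otimes1)W^*$ has a smooth $\cB$-valued kernel $\tilde X(x,y)$, then
\begin{align*}
\Tr X=\int_M\tau\big(\tr\tilde X(y,y)\big)\,\dvol .
\end{align*}
\end{lem}

\begin{proof}
For a weight vector $\psi$ we have $\langle W(X\otimes1)W^*\psi\otimes1,\psi\otimes1\rangle=\langle X\psi,\psi\rangle$. The left hand side is a diagonal entry of the smoothing operator with kernel $\tau(\tilde X(x,y))$. Sum over an orthonormal basis of weight vectors.
\end{proof}

It is therefore enough to work in the following more general setting, which we adopt from now on. The manifold $M$ need not have any symmetry, $\cB$ is a unital $C^*$-algebra with a faithful positive trace $\tau$, and $h=h^*\in C^\infty(M,\cB)$. Operators act on $L^2(M,V)\otimes L^2(\cB,\tau)$, with $\cB$ acting by left multiplication. The fiberwise trace $\tr$ and supertrace $\str$ are taken over $V$ only, so they have values in $\cB$.

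\subsection{Functions of the Weyl factor}
For a smooth function $G$ on $\R^{m+1}$ and $X_1,\dots,X_m\in\cB$, we write
\begin{align*}
G(h)(X_1,\dots,X_m)=\int_{\R^{m+1}}\check G(\eta)\,e^{i\eta_0h}X_1e^{i\eta_1h}\cdots X_me^{i\eta_mh}\,d\eta .
\end{align*}
Here $G$ is first cut off away from $(\operatorname{spec}h)^{m+1}$, and then written as $G(x)=\int\check G(\eta)e^{i\eta\cdot x}d\eta$, see \cite{Le}. For a diagonal matrix $h$, the $i$-th variable of $G$ is the eigenvalue of $h$ in the slot between $X_i$ and $X_{i+1}$. The chain rule reads
\begin{align}\label{eq:chain}
d\varphi(h)=\varphi^{[1]}(h)(dh),\qquad\varphi^{[1]}(a,b)=\frac{\varphi(a)-\varphi(b)}{a-b}.
\end{align}
We use the same notation with $\Phi=e^h$ in place of $h$, and with $\cB$-valued forms $X_i$.

\section{Conformal geometry and the index density}\label{sec:dirac}

\subsection{Conformal change of the Dirac operator}
Our conventions are those of \cite{BGV}. Thus $c(\xi)^2=-|\xi|^2$, the grading of $S$ is $\Gamma=i^{n/2}c(e^1)\cdots c(e^n)$, and
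\begin{align*}
\hat A(R)={\det}^{1/2}\left(\frac{R/2}{\sinh(R/2)}\right),
\end{align*}
where $R$ is the curvature of $g$. Let $A$ be a smooth skew-adjoint $\cB$-valued one-form, $\nabla=d+A$ and $F=dA+A\wedge A$. Let $D$ be the Dirac operator coupled to $\nabla$. Following \cite{CM08}, and \cite{Li2} for Connes-Landi manifolds, the metric $e^{2h}g$ is represented by
\begin{align*}
D_h=\Phi^{-1/2}D\,\Phi^{-1/2},\qquad\Phi=e^h .
\end{align*}
This operator is self-adjoint on the first Sobolev space. We put $\nabla\Phi=d\Phi+[A,\Phi]$ and define the $\cB$-valued form $\Ch_h$ by \eqref{eq:Ch}.

\subsection{Local index functions}
Consider a word $w=(X_1,\dots,X_m)$ in the letters $\nabla\Phi$ and $F$, in which $\nabla\Phi$ occurs $2\nu$ times and $F$ occurs $q$ times. Let $\epsilon_j=1$ if $\nabla\Phi$ occurs an even number of times among $X_1,\dots,X_j$, and $\epsilon_j=-1$ otherwise. For $x_0,\dots,x_m>0$, define
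\begin{align}\label{eq:Cw}
C_w(x_0,\dots,x_m)=(-1)^{\nu+q}\,\nu!\,\sqrt{x_0x_m}\int_{\Sigma_m}\frac{\sum_j\epsilon_j\sigma_jx_j}{\big(\sum_j\sigma_jx_j^2\big)^{\nu+1}}\,d\sigma .
\end{align}
Here $\Sigma_m=\{\sigma_j\ge0,\ \sigma_0+\dots+\sigma_m=1\}$ has volume $1/m!$.

\begin{prop}\label{prop:words}
The part of even degree of $\Ch_h$ is $\sum_wC_w(\Phi)(X_1,\dots,X_m)$.
\end{prop}

\begin{proof}
Expand both exponentials in \eqref{eq:Ch} around $s^2\Phi^2$ by Duhamel's formula. The expansion is finite, and each term decays like a Gaussian in $s$. A letter $F$ comes with the factor $-1$. A letter $\nabla\Phi$ comes with $is$ if it stands to the left of the middle factor $\Phi$, and with $-is$ otherwise. If the middle factor is in the $j$-th slot, the coefficient of $w$ is thus
\begin{align*}
(-1)^{\nu+q}s^{2\nu}\epsilon_jx_j\int_{\Sigma_m}\sigma_j\,e^{-s^2\sum_i\sigma_ix_i^2}\,d\sigma .
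\end{align*}
Sum over $j$ and use $\int_0^\infty s^{2\nu}e^{-s^2z}\,2s\,ds=\nu!\,z^{-\nu-1}$.
\end{proof}

The empty word gives $1$. In degree two there are two functions. With $u=\log(x_0/x_1)$,
\begin{align*}
C_F&=-\frac{1}{2\cosh(u/2)}\Big(1+\frac{u}{\sinh u}\Big),\\
C_{\nabla\Phi,\nabla\Phi}&=-\sqrt{x_0x_2}\int_{\Sigma_2}\frac{\sigma_0x_0-\sigma_1x_1+\sigma_2x_2}{(\sigma_0x_0^2+\sigma_1x_1^2+\sigma_2x_2^2)^2}\,d\sigma .
\end{align*}
On the diagonal they equal $-1$ and $-1/(6x^2)$. In particular, $\Ch_h$ has terms of positive degree even when $A=0$, because $dh\wedge dh$ need not vanish.

\subsection{The local index theorem}

\begin{thm}\label{thm:dirac}
Let $M$ be a closed spin manifold of even dimension $n$. For every $A$ and $h$ as above,
\begin{align*}
\str e^{-tD_h^2}(y,y)\,\dvol=(2\pi i)^{-n/2}\big[\hat A(R)\wedge\Ch_h\big]_{[n]}+O(t)
\end{align*}
as $t\searrow0$, in the norm of $\cB$ and uniformly in $y\in M$.
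\end{thm}

The proof is given in Sections \ref{subsec:oddkernel} and \ref{subsec:resolvent}. Taking $\cB=M_k(C(\T_\theta))$ and applying Lemma \ref{lem:transfer}, we obtain the statement of the introduction.

\begin{cor}\label{cor:dirac}
On a Connes-Landi spin manifold of even dimension, formula \eqref{eq:intro-dirac} holds for every unitary connection on $C^\infty(M_\theta)^k$, and all $f,h\in M_k(C^\infty(M_\theta))$ with $h=h^*$. All products in it are the deformed ones, and $\tr$ is the matrix trace.
\end{cor}

\begin{rem}
The corollary covers every finitely generated projective Hermitian module $E$ with a unitary connection and a self-adjoint endomorphism $h$. Add a complementary module with any unitary connection, and extend $f$ and $h$ by zero.
\end{rem}

\section{The Gauss-Bonnet integrand}\label{sec:GB}

\subsection{The leading divergence}
In this section $M$ need not be spin. As in \cite{FG}, where $h$ is normalized differently by a factor $2$, the inner product on $p$-forms for the metric $e^{2h}g$ is $\langle\omega,e^{(n-2p)h}\omega'\rangle$. Transported to the fixed Hilbert space, the differential and the Hodge Laplacian become
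\begin{align}\label{eq:dh}
d_h=e^{(n/2-p-1)h}\circ d\circ e^{-(n/2-p)h}\ \text{ on $p$-forms},\qquad\Delta_h=(d_h+d_h^*)^2 .
\end{align}
The operator $d_h+d_h^*$ is a bounded symmetric perturbation of $e^{-h/2}(d+d^*)e^{-h/2}$, so it is self-adjoint on the first Sobolev space. The principal symbol of $\Delta_h$ is $e^{-2h}|\xi|^2$. With the grading by parity, Lemma \ref{lem:heat} below gives
\begin{align*}
\str e^{-t\Delta_h}(y,y)\sim\sum_{j\ge0}t^{j-n/2}e_j(y),\qquad e_j\in C^\infty(M,\cB),
\end{align*}
and $e_0=0$ because $\sum_p(-1)^p\binom np=0$. For $f\in C^\infty(M,\cB)$ we write
\begin{align*}
\Str(fe^{-t\Delta_h})=\int_M\tau\big(f(y)\str e^{-t\Delta_h}(y,y)\big)\,\dvol .
\end{align*}
On $M_\theta$ this is the operator supertrace, by Lemma \ref{lem:transfer}.

\begin{thm}\label{thm:coefficient}
Let $n\ge4$ be even. In a local orthonormal frame,
\begin{align}\label{eq:coefficient}
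\int_M\tau(he_1)\,\dvol=\int_M\sum_i\tau\big(\Psi_n(h)(\nabla_ih)\cdot\nabla_ih\big)\,\dvol ,
\end{align}
where
\begin{align}\label{eq:Psi}
\Psi_n(a,b)=\frac{2}{(4\pi)^{n/2}}\,\big(2\sinh(a-b)\big)^{n-2}\,\frac{e^{(n-2)a}-e^{(n-2)b}}{(n-2)(a-b)} .
\end{align}
\end{thm}

The proof is given in Section \ref{subsec:Psi}. By \eqref{eq:chain} and the trace property, \eqref{eq:coefficient} is the same as \eqref{eq:intro-GB}. In dimension four,
\begin{align*}
\Psi_4(a,b)=\frac{e^{a+b}}{2\pi^2}\,\frac{\sinh^3(a-b)}{a-b}.
\end{align*}

\subsection{When the local Gauss-Bonnet theorem holds}

\begin{thm}\label{thm:GB}
Let $n\ge4$ be even. The following are equivalent.
\begin{enumerate}
\item $\Str(fe^{-t\Delta_h})$ has a finite limit as $t\searrow0$, for every $f$.
\item $\Str(he^{-t\Delta_h})=o(t^{1-n/2})$.
\item $h\,dh=dh\,h$.
\end{enumerate}
If they hold, then at each point $h$ and all its derivatives commute with each other, and $\str e^{-t\Delta_h}(y,y)\,\dvol$ converges uniformly to the Euler form of $e^{2h}g$, given by its classical expression in $g$ and the derivatives of $h$. If they fail, then $\Str(he^{-t\Delta_h})\sim Ct^{1-n/2}$ with $C>0$.
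\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) says that \eqref{eq:coefficient} vanishes. At a point of $M$, left and right multiplication by $h$ are commuting self-adjoint operators on $L^2(\cB,\tau)$. Let $m_X$ be their joint spectral measure in the vector $X=\nabla_ih=X^*$. Then
\begin{align*}
\tau\big(\Psi_n(h)(X)\cdot X\big)=\int\Psi_n\,dm_X,\qquad\tau\big([h,X]^*[h,X]\big)=\int(a-b)^2\,dm_X .
\end{align*}
Since $n\ge4$ is even, $\Psi_n$ is positive off the diagonal and zero on it. As $\tau$ is faithful, \eqref{eq:coefficient} is nonnegative and vanishes exactly when (3) holds. This also proves the last assertion.

Assume (3) and fix $y\in M$. By Lemma \ref{lem:jets}, the Taylor coefficients of $h$ at $y$ generate a commutative unital $C^*$-subalgebra $\mathcal C$. The recursion \eqref{eq:recursion} computes $e_j(y)$ from these coefficients and from those of $g$. It takes place inside $\mathcal C$ and commutes with each character $\lambda$ of $\mathcal C$. By Borel's lemma there is a real function $h^\lambda$ whose Taylor series at $y$ is the image under $\lambda$ of that of $h$. Then $\lambda(e_j(y))$ is the $j$-th supertrace coefficient of $\Delta_{h^\lambda}$, which is conjugate by a bundle map to the Hodge Laplacian of the Riemannian metric $e^{2h^\lambda}g$. Patodi's theorem \cite{Pa} states that this coefficient is zero for $j<n/2$ and gives the Euler form for $j=n/2$. Characters separate the points of $\mathcal C$, so the same is true of $e_j(y)$. This proves (1) and the description of the limit.
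\end{proof}

\begin{rem}
One may prefer to let $f$ act on the weighted Hilbert space, which replaces $f$ by $e^{(n/2-p)h}fe^{-(n/2-p)h}$ on $p$-forms. This does not affect $f=h$, so the divergence is present with either convention.
\end{rem}

\begin{cor}\label{cor:generic}
Let $M_\theta$ have even dimension $n\ge4$. If $C^\infty(M_\theta)$ is not commutative, then $\Str(he^{-t\Delta_h})\to+\infty$ for an open and dense set of self-adjoint $h\in C^\infty(M_\theta)$.
\end{cor}

\begin{proof}
The map $h\mapsto[h,dh]$ is continuous and quadratic. Its zero set is therefore closed and nowhere dense, unless the map is identically zero. In that case $[a,db]+[b,da]=0$ for all $a,b$, by polarization. Choose $a$ and $b$ of weights $r$ and $l$ which do not commute. Then $\chi(r,l)\ne\chi(l,r)$, so $r\ne l$, and the pointwise product $ab$ is not zero. We have
\begin{align*}
[a,db]+[b,da]=\big(\chi(r,l)-\chi(l,r)\big)(a\,db-b\,da),
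\end{align*}
with pointwise products on the right. Contraction with a generator of the action on which $l-r$ does not vanish gives a nonzero multiple of $ab$, a contradiction.
\end{proof}

For instance, on a noncommutative four torus with two noncommuting generators $U$ and $V$, the theorem of Patodi fails for $h=U+U^*+V+V^*$.

The same Laplacian behaves differently for the other classical grading.

\begin{prop}\label{prop:signature}
Let $M$ be oriented and let $\star$ be the involution on forms that defines the signature complex. For every $h$, the density $\tr\big(\star\,e^{-t\Delta_h}(y,y)\big)$ converges uniformly as $t\searrow0$.
\end{prop}

This is proved in Section \ref{subsec:shape}. We do not compute this limit, nor the finite part $e_{n/2}$ in the divergent case of Theorem \ref{thm:GB}.

\section{Heat calculus}\label{sec:calculus}

\subsection{Heat kernels with a parameter}
Let $L=L_2+\mu L_1+\mu^2L_0$, $\mu\in\R$, be a family of nonnegative self-adjoint operators, where $L_i$ is a differential operator of order at most $i$ with coefficients in $\End(V)\otimes\cB$. Assume that the joint principal symbol $\ell(y,\xi,\mu)$ is positive and invertible for $(\xi,\mu)\ne0$.

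Fix normal coordinates $x$ at $y\in M$ and a trivialization near $y$. A \emph{term of level $j$} is a function
\begin{align}\label{eq:term}
t^{(j-n)/2}\,\kappa\big(x/\sqrt t,\sqrt t\,\mu\big),
\end{align}
with $\kappa$ a Schwartz function on $\R^n\times\R$ with values in $\End(V_y)\otimes\cB$. Multiplication by $x^a$ raises the level by one. The operators $\partial_a$ and $\mu$ lower it by one, and $\partial_t$ lowers it by two. Expanding the coefficients in Taylor series, we get $L=\sum_{i\ge0}L^{(i)}$, where $L^{(i)}$ raises the level by $i-2$.

The next lemma is the classical construction of the heat kernel of an elliptic system \cite{Gr}. We recall the steps, to make clear that the dimension of $\cB$ plays no role.

\begin{lem}\label{lem:heat}
For $0<t\le1$ the operator $e^{-tL}$ has a smooth $\cB$-valued kernel. Away from the diagonal, the kernel and all its derivatives are $O\big(t^\infty(1+|\mu|)^{-\infty}\big)$. Near the diagonal,
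\begin{align*}
e^{-tL}(x,y)=t^{-n/2}\kappa\big(\sqrt t,x/\sqrt t,\sqrt t\,\mu\big),
\end{align*}
where $\kappa(\varepsilon,Z,s)$ is smooth up to $\varepsilon=0$, and is rapidly decreasing in $(Z,s)$ with all its derivatives, uniformly in $\varepsilon$ and $y$. Taylor expansion in $\varepsilon$ gives a formal sum $\sum_{j\ge0}K_j$ of terms of level $j$, whose Fourier transforms in $x$ satisfy
\begin{align}\label{eq:recursion}
\hat K_0=e^{-t\ell},\qquad\hat K_j(t)=-\int_0^te^{-(t-t')\ell}\sum_{i=1}^j\big(L^{(i)}K_{j-i}\big)^{\wedge}(t')\,dt',
\end{align}
with $\ell=\ell(y,\xi,\mu)$. The same holds for a single operator without the parameter, and in that case $K_j$ vanishes at $x=0$ for odd $j$.
\end{lem}

\begin{proof}
Put $\mu=-i\partial_w$, so that $L$ is an elliptic operator on $M\times\R$, invariant under translations in $w$. We have $\|e^{-\ell}\|\le e^{-c(|\xi|^2+\mu^2)}$, and Duhamel's formula gives similar bounds for the derivatives. So $K_0$ is a term of level $0$. Splitting the integral in \eqref{eq:recursion} at $t/2$, one sees by induction that $K_j$ is a term of level $j$. It depends smoothly on $y$ and has parity $(-1)^j$ in $(x,\mu)$. A Borel sum of the $K_j$, cut off near the diagonal of $M\times\R$, tends to the identity as $t\searrow0$. It solves the heat equation up to a smooth error, which is $O(t^\infty)$ and compactly supported in $w$. The Volterra series that removes the error converges in every $C^m$ norm with polynomial weights in $w$, because its $k$-th term is bounded by $C^k/k!$. The result is the kernel of $e^{-tL}$, by uniqueness for the Cauchy problem. All the estimates use only the norm of $\End(V)\otimes\cB$.
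\end{proof}

\subsection{The shape of the coefficients}\label{subsec:shape}
We need the following form of the rearrangement lemma, cf.\ \cite{CM14,Le}.

\begin{lem}\label{lem:shape}
For $L=\Delta_h$, the value of $K_j$ at $t=1$, $x=0$ is a finite sum of expressions
\begin{align}\label{eq:shape}
E\otimes G(h)(\partial^{\alpha_1}h,\dots,\partial^{\alpha_m}h)\ \partial^{\beta_1}g_{a_1b_1}\cdots\partial^{\beta_k}g_{a_kb_k},
\end{align}
evaluated at $y$, with $|\alpha_i|\ge1$, $|\beta_i|\ge2$ and $\sum|\alpha_i|+\sum|\beta_i|=j$. The matrices $E\in\End(\Lambda\C^n)$ and the smooth functions $G$ do not depend on $M$, $g$, $\cB$ or $h$.
\end{lem}

\begin{proof}
By \eqref{eq:dh} and Duhamel's formula for the derivatives of $e^{ch}$, the coefficients of $L^{(i)}$ are sums of the form \eqref{eq:shape} with $j=i$. By \eqref{eq:recursion}, $\hat K_j(1,\xi)$ is a finite sum of integrals over simplices. In each integrand these coefficients are separated by factors $\exp(-\sigma_i|\xi|^2e^{-2h})$, with $\sum\sigma_i=1$, times polynomials in $\xi$, $\sigma$ and $e^{-2h}$. Replace the copy of $h$ in each slot by a real variable. The resulting scalar function is smooth, and its derivatives have Gaussian decay in $\xi$, locally uniformly in those variables. Integration in $\sigma$ and $\xi$ produces $G$.
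\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:signature}]
We follow the invariant theory argument of \cite{ABP,Gi}. A change of normal coordinates by $o\in O(n)$ multiplies the universal expression for $\tr(\star K_j)$ at $x=0$ by $\det o$. Average over $O(n)$. By Weyl's theorem, we may assume that in each summand $n$ of the indices are antisymmetrized and the others are contracted in pairs. For a nonzero summand, each symmetric tensor $\partial^\alpha h$ carries at most one of the $n$ indices, and each $\partial^\beta g_{ab}$ at most two. Hence $n\le m+2k\le j$, and there are no negative powers of $t$.
\end{proof}

\subsection{Getzler's filtration}\label{subsec:getzler}
We return to the setting of Section \ref{sec:dirac} and put
\begin{align*}
Q_\pm=D\pm i\mu\Phi,\qquad H_\pm=Q_\pm Q_\mp=D^2\mp i\mu\,c(\nabla\Phi)+\mu^2\Phi^2 .
\end{align*}
The operators $H_\pm$ are nonnegative, and $H_+Q_+=Q_+H_-$. Their joint principal symbol is $|\xi|^2+\mu^2\Phi^2$, so Lemma \ref{lem:heat} applies to them.

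Trivialize $T^*M$ and $S\otimes\cB$ by parallel transport along the geodesics from $y$. Identify $\End(S_y)$ with $\Lambda T_y^*M\otimes\C$, so that left multiplication by $c(e^a)$ becomes $e^a\wedge\,\cdot\,-\iota_a$. The supertrace is $(-2i)^{n/2}$ times the coefficient of top degree. We say that a term of level $j$ and form degree $p$ has \emph{weight} $p-j$. An operator has \emph{order} at most $k$ if it raises the weight by at most $k$. Thus $\partial_a$, $\mu$ and $c(e^a)$ have order one, and $x^a$ has order $-1$.

We use two facts from \cite[Sections 4.2 and 4.3]{BGV}. First, the covariant derivatives have order one, and Lichnerowicz's formula $D^2=\nabla^*\nabla+c(F)+\frac14\mathrm{Scal}$ gives
\begin{align*}
D^2=\mathcal O+F(y)+(\text{order}\le1),\qquad\mathcal O=-\sum_a\Big(\partial_a-\frac14\sum_bR_{ab}(y)x^b\Big)^2 .
\end{align*}
The $\cB$-valued connection form is $O(|x|)$ in our gauge, so it does not enter $\mathcal O$. Second, Mehler's kernel
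\begin{align*}
q_t(x)=(4\pi t)^{-n/2}\hat A(tR)\exp\Big(-\frac1{4t}\Big\langle x,\frac{tR}2\coth\frac{tR}2\,x\Big\rangle\Big)
\end{align*}
satisfies $(\partial_t+\mathcal O)q_t=0$. Its values are scalar forms of even degree, so they are central.

From now on $\cF_\pm$ is evaluated at $y$. By the first fact,
\begin{align}\label{eq:model}
H_\pm=\bar H_\pm+(\text{order}\le1),\qquad\bar H_\pm=\mathcal O+\cF_\pm(\mu),
\end{align}
and $\partial_t+\bar H_\pm$ raises the weight by exactly two.

\begin{lem}\label{lem:weight}
Let $Y$ be a formal sum of terms of level $j\ge1$. If $(\partial_t+H_\pm)Y$ has weight at most $k+2$, then $Y$ has weight at most $k$.
\end{lem}

\begin{proof}
Weights are bounded above by $n$. Suppose that the highest weight in $Y$ exceeds $k$. The component of that weight is a finite sum, and it is annihilated by $\partial_t+\bar H_\pm$. Its part of lowest form degree is a single nonzero term \eqref{eq:term}. The Fourier transform $t^{j/2}\hat\kappa(\sqrt t\,\xi,\sqrt t\,\mu)$ of this term is annihilated by $\partial_t+|\xi|^2+\mu^2\Phi(y)^2$. It tends to zero as $t\searrow0$, since $j\ge1$. Hence it vanishes, which is a contradiction.
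\end{proof}

\section{Computation of the densities}\label{sec:computation}

\subsection{The kernel of $Q_+e^{-tH_-}$}\label{subsec:oddkernel}
In $Q_+=D+i\mu\Phi$ the first summand has order two and the second has order one. We show that, on the diagonal, only the second one contributes at leading order, provided that it is averaged over the time of insertion.

\begin{prop}\label{prop:odd}
We have $\str\big(Q_+e^{-tH_-}\big)(y,y)=i\mu\,\Theta(\sqrt t,t\mu^2)$, where $\Theta(\varepsilon,v)$ is smooth on $[0,1]\times[0,\infty)$ and rapidly decreasing in $v$ with all its derivatives. Moreover,
\begin{align}\label{eq:Theta}
\Theta(0,s^2)\,\dvol=(2\pi i)^{-n/2}\Big[\hat A(R)\wedge\int_0^1e^{-\sigma\cF_+(s)}\,\Phi\,e^{-(1-\sigma)\cF_-(s)}\,d\sigma\Big]_{[n]} .
\end{align}
\end{prop}

\begin{proof}
Let $K$ be the formal kernel of $e^{-tH_-}$, and put $\bar K=q_t\,e^{-t\cF_-(\mu)}$. Then $\bar K$ is a finite sum of terms of weight $0$, it is annihilated by $\partial_t+\bar H_-$, and it has the same term of level $0$ as $K$. By \eqref{eq:model}, $(\partial_t+H_-)(K-\bar K)$ has weight at most $1$. Lemma \ref{lem:weight} shows that $K-\bar K$ has weight at most $-1$.

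Let $\rho=\sum_ax^ae^a$ be the radial one-form. We have $\nabla_{e_a}\rho=e^a+O(|x|^2)$, and hence $\nabla^*\nabla\rho=O(|x|)$. By Lichnerowicz's formula,
\begin{align*}
H_+c(\rho)-c(\rho)H_-&=-2\sum_ac(\nabla_{e_a}\rho)\nabla_{e_a}+c(\nabla^*\nabla\rho)+[c(F),c(\rho)]\\
&\quad-i\mu\big(c(\nabla\Phi)c(\rho)+c(\rho)c(\nabla\Phi)\big).
\end{align*}
The first sum is $-2D$ plus terms of the form $O(|x|^2)\,c(e^b)\nabla_{e_a}$. The second and third summands are $O(|x|)$ and have Clifford degree one. The last one is $2i\mu\sum_ax^a\nabla_{e_a}\Phi$. Therefore
\begin{align}\label{eq:commutator}
H_+c(\rho)-c(\rho)H_-=-2D+2P,\qquad P\text{ of order at most }0 .
\end{align}

Put $Y=tQ_+K+\frac12c(\rho)K$. All its terms have level at least $1$. From $H_+Q_+=Q_+H_-$ and \eqref{eq:commutator} we get
\begin{align*}
(\partial_t+H_+)Y=(i\mu\Phi+P)K .
\end{align*}
We compare $Y$ with
\begin{align*}
\bar Y=i\mu t\,q_t\int_0^1e^{-\sigma t\cF_+(\mu)}\,\Phi(y)\,e^{-(1-\sigma)t\cF_-(\mu)}\,d\sigma .
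\end{align*}
This is a finite sum of terms of weight $-1$, and $(\partial_t+\bar H_+)\bar Y=i\mu\Phi(y)\bar K$. It follows that
\begin{align*}
(\partial_t+H_+)(Y-\bar Y)=i\mu\big(\Phi K-\Phi(y)\bar K\big)+PK-(H_+-\bar H_+)\bar Y
\end{align*}
has weight at most $0$. By Lemma \ref{lem:weight}, $Y-\bar Y$ has weight at most $-2$.

Consequently, the component of $Y$ of form degree $n$ begins at level $n+1$, where it agrees with that of $\bar Y$. At $x=0$ we have $Y=tQ_+K$. By Lemma \ref{lem:heat} and Taylor's formula,
\begin{align*}
t\str\big(Q_+e^{-tH_-}\big)(y,y)=\sqrt t\;\vartheta(\sqrt t,\sqrt t\,\mu),
\end{align*}
where $\vartheta(\varepsilon,s)$ is smooth up to $\varepsilon=0$ and rapidly decreasing in $s$ with all its derivatives. Conjugation by $\Gamma$ sends $Q_+(\mu)$ to $-Q_+(-\mu)$ and $H_-(\mu)$ to $H_-(-\mu)$. So $\vartheta$ is odd in $s$, and $\vartheta(\varepsilon,s)=is\,\Theta(\varepsilon,s^2)$ with $\Theta$ as in the statement.

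Finally, $\sqrt t\,\vartheta(0,s)$ is the supertrace of $\bar Y$ at $x=0$, where $s=\sqrt t\,\mu$. Multiplication of $p$-forms by $t^{p/2}$ turns $R$ into $tR$ and $\cF_\pm(s)$ into $t\cF_\pm(\mu)$. Since $(4\pi)^{-n/2}(-2i)^{n/2}=(2\pi i)^{-n/2}$, we obtain \eqref{eq:Theta}.
\end{proof}

\subsection{From the resolvent to the heat kernel of $D_h^2$}\label{subsec:resolvent}

\begin{proof}[Proof of Theorem \ref{thm:dirac}]
Let $\mu\ge1$. Since $D_h-i\mu=\Phi^{-1/2}Q_-\Phi^{-1/2}$ and $H_-=Q_-Q_+$,
\begin{align}\label{eq:resolvent}
\Phi^{-1/2}(D_h-i\mu)^{-1}\Phi^{-1/2}=Q_-^{-1}=\int_0^1Q_+e^{-tH_-}\,dt+Q_-^{-1}e^{-H_-}.
\end{align}
The norm of $Q_-^{-1}$ on $L^2$ is $O(1/\mu)$. By the elliptic estimates for $D$, its norm on each Sobolev space is polynomially bounded in $\mu$. The same is true of its derivatives, because $\partial_\mu Q_-^{-1}=iQ_-^{-1}\Phi Q_-^{-1}$. By Lemma \ref{lem:heat} at $t=1$, the kernel of the last term in \eqref{eq:resolvent} is thus $O(\mu^{-\infty})$ with all its derivatives.

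Fix an integer $N>n/2$. We take the part of \eqref{eq:resolvent} that commutes with $\Gamma$, divide it by $i\mu$, and apply $\frac1{(N-1)!}\big(-\partial/\partial(\mu^2)\big)^{N-1}$. The part of $(D_h-i\mu)^{-1}$ that commutes with $\Gamma$ is $i\mu(D_h^2+\mu^2)^{-1}$, so the left hand side becomes
\begin{align*}
\Phi^{-1/2}(D_h^2+\mu^2)^{-N}\Phi^{-1/2}.
\end{align*}
The part of $Q_+e^{-tH_-}$ that commutes with $\Gamma$ is its odd part in $\mu$. By Lemma \ref{lem:heat}, our operations turn it into a kernel which is $O(t^{N-1-n/2})$ uniformly on $M\times M$. We may therefore restrict to the diagonal under the integral. Proposition \ref{prop:odd} and the substitution $v=t\mu^2$ give
\begin{align*}
&\mu^{2N}\,\Phi^{-1/2}\str(D_h^2+\mu^2)^{-N}(y,y)\,\Phi^{-1/2}\\
&\qquad=\frac1{(N-1)!}\int_0^{\mu^2}v^{N-1}\big((-\partial_v)^{N-1}\Theta\big)\big(\sqrt v/\mu,v\big)\,dv+O(\mu^{-\infty}).
\end{align*}
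By dominated convergence and $N-1$ integrations by parts,
\begin{align}\label{eq:limit}
\lim_{\mu\to\infty}\mu^{2N}\str(D_h^2+\mu^2)^{-N}(y,y)=\Phi^{1/2}\int_0^\infty\Theta(0,v)\,dv\ \Phi^{1/2}.
\end{align}

On the other hand, Lemma \ref{lem:heat} without parameter gives a uniform expansion
\begin{align*}
\str e^{-tD_h^2}(y,y)\sim\sum_{j\ge0}t^{j-n/2}a_j(y).
\end{align*}
The heat kernel is bounded for $t\ge1$ by the semigroup property. Taking the Laplace transform, we find
\begin{align*}
\mu^{2N}\str(D_h^2+\mu^2)^{-N}(y,y)\sim\sum_{j\ge0}\frac{(N+j-n/2-1)!}{(N-1)!}\,\mu^{n-2j}\,a_j(y).
\end{align*}
Comparison with \eqref{eq:limit} shows that $a_j=0$ for $j<n/2$, and that $a_{n/2}$ is the right hand side of \eqref{eq:limit}. Inserting \eqref{eq:Theta} with $v=s^2$ completes the proof.
\end{proof}

\subsection{Computation of the function $\Psi_n$}\label{subsec:Psi}

\begin{proof}[Proof of Theorem \ref{thm:coefficient}]
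Apply Lemma \ref{lem:shape} with $j=2$ and average over $O(n)$. We obtain smooth functions $G_0,G_1,G_2$, depending only on $n$, such that
\begin{align*}
e_1=G_0(h)\,\mathrm{Scal}+G_1(h)(\nabla^*\nabla h)+\sum_iG_2(h)(\nabla_ih,\nabla_ih).
\end{align*}
If $h$ is a real constant, then $\Delta_h$ is a multiple of the Hodge Laplacian of $g$, and $e_1=0$ by Patodi's theorem since $n\ge4$. Hence $G_0=0$. By the trace property,
\begin{align*}
\tau(he_1)=\tau\big(\varphi(h)\,\nabla^*\nabla h\big)+\sum_i\tau\big(G(h)(\nabla_ih)\cdot\nabla_ih\big),
\end{align*}
with $\varphi(a)=aG_1(a,a)$ and $G(a,b)=aG_2(a,b,a)$. Integrate the first term by parts using \eqref{eq:chain}. This proves \eqref{eq:coefficient} with a smooth function $\Psi$ in place of $\Psi_n$, which depends only on $n$. By the trace property again, we may take $\Psi$ to be symmetric.

To find $\Psi$, take $M=(\R/2\pi\Z)^n$, $\cB=M_2(\C)$ with the usual trace, and
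\begin{align*}
h=e^{ix^1J}\begin{pmatrix}a&0\\0&b\end{pmatrix}e^{-ix^1J},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad u=a-b\ne0 .
\end{align*}
The integrand on the right of \eqref{eq:coefficient} is the constant $2u^2\Psi(a,b)$. Conjugation by $e^{ix^1J}$ makes $h$ constant and replaces $d$ by $d+iJ\,dx^1\wedge\,\cdot\,$. Then $d_h+d_h^*$ has constant coefficients, and its symbol is
\begin{align*}
\mathcal D_0(\xi)+\mathcal D_1=\begin{pmatrix}\alpha\gamma&0\\0&\beta\gamma\end{pmatrix}+\begin{pmatrix}0&T\\T^*&0\end{pmatrix},
\end{align*}
where $\alpha=e^{-a}$, $\beta=e^{-b}$ and $\gamma=i(\xi\wedge\,\cdot\,-\iota_\xi)$. Let $\omega$ be a $p$-form which does not contain $dx^1$, and put $s_p=\frac{n-1}2-p$. By \eqref{eq:dh},
\begin{align*}
T\omega=i\sqrt{\alpha\beta}\,e^{s_pu}\,dx^1\wedge\omega,\qquad T(dx^1\wedge\omega)=-i\sqrt{\alpha\beta}\,e^{-s_pu}\,\omega .
\end{align*}
Since $n$ is even, the binomial formula gives
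\begin{align}\label{eq:TT}
\str(TT^*)=\alpha\beta\sum_{p=0}^{n-1}(-1)^p\binom{n-1}p\big(e^{-2s_pu}-e^{2s_pu}\big)=-2\alpha\beta\,(2\sinh u)^{n-1}.
\end{align}

By Poisson summation, the heat kernel on the diagonal is
\begin{align*}
(2\pi)^{-n}t^{-n/2}\int_{\R^n}\exp\big(-(\mathcal D_0(\xi)+\sqrt t\,\mathcal D_1)^2\big)\,d\xi+O(t^\infty).
\end{align*}
The coefficient of $t$ in the upper left block of $(z-\mathcal D_0-\sqrt t\,\mathcal D_1)^{-1}$ is
\begin{align*}
(z-\alpha\gamma)^{-1}\,T\,(z-\beta\gamma)^{-1}\,T^*\,(z-\alpha\gamma)^{-1}.
\end{align*}
The operators $\gamma$ and $T$ are odd, and $\gamma^2=|\xi|^2$. Under the supertrace, the two outer factors therefore combine to $(z^2-\alpha^2|\xi|^2)^{-1}$, and $T\gamma T^*$ does not contribute. The supertrace of this block is
\begin{align*}
\frac{z\,\str(TT^*)}{(z^2-\alpha^2|\xi|^2)(z^2-\beta^2|\xi|^2)} .
\end{align*}
Its integral against $e^{-z^2}dz/2\pi i$ around the poles equals
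\begin{align*}
-\str(TT^*)\int_0^1e^{-(\sigma\alpha^2+(1-\sigma)\beta^2)|\xi|^2}\,d\sigma .
\end{align*}
We integrate in $\xi$ and use \eqref{eq:TT} together with $\beta^2-\alpha^2=2\alpha\beta\sinh u$. The upper left entry of $e_1$ is
\begin{align*}
(e_1)_{11}&=\frac{2\alpha\beta\,(2\sinh u)^{n-1}}{(4\pi)^{n/2}}\int_0^1\big(\sigma\alpha^2+(1-\sigma)\beta^2\big)^{-n/2}\,d\sigma\\
&=\frac{4\,(2\sinh u)^{n-2}}{(4\pi)^{n/2}}\cdot\frac{e^{(n-2)a}-e^{(n-2)b}}{n-2}=2u\,\Psi_n(a,b).
\end{align*}
Exchanging $a$ and $b$ gives $(e_1)_{22}=-(e_1)_{11}$. Thus $\tau(he_1)=2u^2\Psi_n(a,b)$. It follows that $\Psi=\Psi_n$ off the diagonal, and hence everywhere by continuity.
\end{proof}

\appendix

\section{Functions which commute with their differential}\label{app:jets}

For analytic Hermitian matrix functions of one variable, the following fact is due to Goff \cite{Go}.

\begin{lem}\label{lem:jets}
Let $h$ be a smooth self-adjoint $\cB$-valued function near $0\in\R^n$ with $[h,dh]=0$. Then the Taylor coefficients of $h$ at $0$ commute with each other.
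\end{lem}

\begin{proof}
First let $n=1$ and $h\sim\sum h_mx^m$. We show by induction on $r$ that $h_r$ commutes with all the coefficients. Suppose that this holds for $h_0,\dots,h_{r-1}$, and let $m>r$. The coefficient of $x^{r+m-1}$ in $[h,h']=0$ gives
\begin{align*}
(m-r)[h_r,h_m]=-\sum_{\substack{i+j=r+m\\ r<i,j<m}}j\,[h_i,h_j].
\end{align*}
By a second induction, on $m$, the right hand side commutes with $h_r$. So $(\ad_{h_r})^2h_m=0$. The operator $\ad_{h_r}$ is self-adjoint on $L^2(\cB,\tau)$ and $\tau$ is faithful, hence $[h_r,h_m]=0$.

For general $n$, fix $m\ge1$ and put $N_a=(m+1)^n+(m+1)^{a-1}$ for $1\le a\le n$. Suppose that $|\alpha|\le m$ and $N\cdot\alpha'=N\cdot\alpha$. Then $|\alpha'|\le m$, because $N\cdot\alpha<(m+1)^{n+1}$. Reducing modulo $(m+1)^n$ and comparing digits in base $m+1$, we get $\alpha'=\alpha$. Therefore each coefficient $h_\alpha$ with $|\alpha|\le m$ is a Taylor coefficient of the function $x\mapsto h(x^{N_1},\dots,x^{N_n})$. This function commutes with its derivative, and the first case applies.
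\end{proof}

\end{document}
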